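\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\KK{{\mathbb K}}
\newcommand\eps{\varepsilon}

\title{Coning and maximality in cofactor matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
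In 1996 Whiteley conjectured that the generic cofactor matroid $\cC_d$ is the unique maximal abstract $d$-rigidity matroid. Clinch, Jackson and Tanigawa proved this for $d=3$.
We prove, in every dimension, that the conjecture holds on a family of graphs which we call near-cones, and we give a combinatorial formula for their rank.
When $d=4$ this family contains every graph with a dominating pair of vertices and every graph on at most $18$ vertices. When $d=3$ it contains all graphs, so we also obtain a short proof of the three-dimensional theorem.
We show that our formula bounds the rank of every graph in every dimension. For $d\geq 4$ we do not settle the conjecture for arbitrary graphs.
\end{abstract}

\section{Introduction}

The \emph{$d$-dimensional rigidity matroid} $\cR_d$ records the dependencies among the edge lengths of a generic bar-joint framework in $\RR^d$. Graver \cite{Gra} isolated its two basic gluing properties, and called any matroid on the edge set of a complete graph which has these properties an \emph{abstract $d$-rigidity matroid}. Further examples are Kalai's hyperconnectivity matroid $\cH_d$ \cite{Kal} and the $C^{d-2}_{d-1}$-cofactor matroid $\cC_d$, which arises in the study of bivariate splines. Graver asked whether one of the abstract $d$-rigidity matroids is freer than all the others. When $d\geq 4$ this cannot be $\cR_d$, and Whiteley \cite{Wlong} proposed the following.

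\begin{conjecture}\label{con:whiteley}
If a graph is independent in some abstract $d$-rigidity matroid, then it is independent in $\cC_d$.
\end{conjecture}

The cases $d\leq 2$ are classical. Clinch, Jackson and Tanigawa proved the case $d=3$ in \cite{CJT1} and characterised the rank function of $\cC_3$ in \cite{CJT2}. It has very recently been shown that $\cR_3$ is also maximal \cite{Graver3}, so that $\cR_3=\cC_3$. This moves the problem to higher dimensions. Several analogous maximality conjectures for $\cR_d$ and $\cH_d$ have been disproved \cite{BT,Tyo}, but to our knowledge Conjecture \ref{con:whiteley} is open for every $d\geq 4$.

Coning is the main known link between different dimensions. Hewetson, Jackson, Nixon and Smith \cite{HJNS} used $k$-fold circuits to study cones from which one or two edges are missing. They also showed that $K_{6,7}$ is an unbalanced double circuit in $\cR_4$. We will consider a much larger family of graphs, the \emph{near-cones}. Roughly speaking, these have a set $A$ of at most $d-1$ vertices such that almost every other vertex has at least $d-3$ neighbours in $A$ (see Definition \ref{def:near}). The number of missing edges between $A$ and the rest of the graph can be linear in the number of vertices. In dimension four the family includes $K_{6,7}$, and indeed all graphs with a dominating pair of vertices or a dominating triangle.

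Our first main result is that Conjecture \ref{con:whiteley} holds for near-cones in every dimension (Theorem \ref{thm:max}). Our second is that the rank of a near-cone $G=(V,E)$ in $\cC_d$ is
\begin{equation}\label{eq:formula}
\min_{\cX}\left\{\Big|E\cup\bigcup_{X\in\cX}K_X\Big|-\sum_{X\in\cX}\binom{|X|-d}{2}\right\},
\end{equation}
where $\cX$ ranges over the families of vertex sets which satisfy a simple sparsity count (Theorem \ref{thm:rank}). This is a $d$-dimensional version of the formula which Dress conjectured for $\cR_3$ and which was proved for $\cC_3$ in \cite{CJT2}. We also show that \eqref{eq:formula} is an upper bound on the rank of \emph{every} graph (Theorem \ref{thm:upper}). This uses the GM-MDS theorem from coding theory \cite{Lov,YH}.

The main difficulty is a single exceptional way in which a vertex of degree $d+2$ can create a dependency. For $d=3$ it corresponds to the `bad motions' of \cite{CJT1}, and the plan of excluding it by using a second vertex of low degree is also taken from that paper. Our way of carrying out the plan is different. We exclude a slightly larger configuration as well, and show that if the second vertex cannot be reduced, then one of the two configurations appears at that vertex in a smaller graph.

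Section \ref{sec:prelim} collects the background that we need, and Section \ref{sec:upper} proves the upper bound. We analyse vertices of low degree in Section \ref{sec:low} and deduce the main theorems in Section \ref{sec:main}. Section \ref{sec:apps} gives applications, including Conjecture \ref{con:whiteley} for graphs of treewidth at most $d+2$. Section \ref{sec:conclusion} explains what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq 3$ is fixed. We write $K_X$ for the edge set of the complete graph on $X$, and we identify a graph with its edge set when the vertex set is clear.

\subsection{Matroids}

A \emph{$K_{d+2}$-matroid} is a matroid on $K_V$ in which every copy of $K_{d+2}$ is a circuit. The abstract $d$-rigidity matroids on $n\geq d+2$ vertices are precisely the $K_{d+2}$-matroids of rank $dn-\binom{d+1}{2}$, see \cite{Ngu}. The following lemma is standard.

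\begin{lemma}\label{lem:basic}
Let $\cM$ be a $K_{d+2}$-matroid. If $|X|\geq d$ and $v\notin X$, then $K_{X+v}$ is spanned by $K_X$ together with any $d$ edges from $v$ to $X$. In particular, an $\cM$-independent graph on $n\geq d$ vertices has at most $dn-\binom{d+1}{2}$ edges.
\end{lemma}

\begin{proof}
Each further edge at $v$ completes a copy of $K_{d+2}$. The second statement follows by induction on $n$.
\end{proof}

\subsection{Cofactor matroids}

Let $S_m$ be the space of real forms of degree $m$ in $x,y,z$, and identify $S_1$ with $\RR^3$. Choose $\ell_v\in S_1$ for each $v\in V$, with all coefficients algebraically independent over $\QQ$. The projective lines $\ell_u=0$ and $\ell_v=0$ meet at the point $p_{uv}=\ell_u\times\ell_v$. By genericity,
\begin{equation}\label{eq:collinear}
\mbox{three distinct points $p_a,p_b,p_c$ are collinear only if the pairs $a,b,c$ have a common vertex.}
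\end{equation}

A \emph{velocity} is a family $s=(s_v)_{v\in V}$ with $s_v\in S_{d-1}/\ell_vS_{d-2}$. Thus $s_v$ is a form of degree $d-1$ on the line $\ell_v=0$, and the velocities form a space of dimension $d|V|$. The \emph{strain} of a pair $uv$ is the linear functional
\[
\eps_{uv}(s)=s_u(p_{uv})-s_v(p_{uv}).
\]
Interchanging $u$ and $v$ changes this at most by a sign, and we fix an ordering of $V$ to remove the ambiguity. The \emph{cofactor matroid} $\cC_d$ is the matroid on $K_V$ represented by the strains, and we denote its rank function by $c_d$. To recover the definition in \cite{Wlong}, scale each $\ell_v$ so that its coefficient of $z$ is one and write each $s_v$ as a form in $x$ and $y$. The strains then become the rows of the $C^{d-2}_{d-1}$-cofactor matrix, up to signs and a permutation of the columns.

A \emph{motion} of a graph $G$ is a velocity whose strain is zero on every edge, and $M(G)$ is the space of motions. A motion is \emph{trivial} if all the $s_v$ are restrictions of a single form. A \emph{stress} of $G$ is a linear dependence among the strains of its edges. We say that $G$ is \emph{closed} if its edge set is a flat of $\cC_d$, i.e.\ if every pair whose strain vanishes on $M(G)$ is an edge.

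Whiteley \cite{Wlong} showed that $\cC_d$ is an abstract $d$-rigidity matroid. Hence, when $|X|\geq d$, all motions of $K_X$ are trivial, they form a space of dimension $\binom{d+1}{2}$, and the stresses of $K_X$ form a space of dimension $\binom{|X|-d}{2}$.

We next describe when a motion extends to a new vertex. For $X\subseteq V$ put $\pi_X=\prod_{v\in X}\ell_v$. Given $N\subseteq V$ with $|N|=k\geq d+1$, we define
\[
e^N_{ij}(s)=\frac{\eps_{ij}(s)}{\pi_{N-i-j}(p_{ij})}
\qquad\mbox{and}\qquad
\Lambda^N_g(s,\ell)=\sum_{ij\in K_N}e^N_{ij}(s)\,\frac{g(p_{ij})}{\ell(p_{ij})},
\]
where $g\in S_{k-d-1}$ and $\ell\in S_1$ is non-zero at each $p_{ij}$. We write $e^N(s)$ for the vector $(e^N_{ij}(s))_{ij\in K_N}$. For a graph $H$ whose vertex set contains $N$ we put
\[
W(H,N)=e^N(M(H)).
\]
Note that $\dim W(H,N)=c_d(H\cup K_N)-c_d(H)$.

\begin{lemma}\label{lem:interp}
Let $s$ be a velocity and let $N$, $k$ and $\ell$ be as above.
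\begin{enumerate}[label=(\alph*)]
\item There is a form $f\in S_{d-1}$ with $f(\ell\times\ell_i)=s_i(\ell\times\ell_i)$ for all $i\in N$ if and only if $\Lambda^N_g(s,\ell)=0$ for all $g\in S_{k-d-1}$.
\item If $k\geq d+2$, then $\sum_{ij\in K_N}e^N_{ij}(s)h(p_{ij})=0$ for all $h\in S_{k-d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_i=\ell\times\ell_i$. The form $gs_i$ has degree $k-2$, so Lagrange interpolation on the line $\ell_i=0$ gives
\[
\frac{gs_i}{\pi_{N-i}}=\sum_{j\in N-i}\frac{gs_i}{\pi_{N-i-j}}(p_{ij})\,\frac{1}{\ell_j}.
\]
We evaluate this at $q_i$ and sum over $i$. Since $\ell_j(q_i)=\ell(p_{ij})=-\ell(p_{ji})$, we obtain
\[
\Lambda^N_g(s,\ell)=\sum_{i\in N}\frac{g(q_i)}{\pi_{N-i}(q_i)}\,s_i(q_i).
\]
Taking $g=\ell h$ proves (b). The $q_i$ are distinct points of the line $\ell=0$. Hence, as $g$ varies, the right hand side gives a $(k-d)$-dimensional space of linear functionals of the vector $(s_i(q_i))_{i\in N}$. These functionals vanish on the $d$-dimensional space of vectors $(f(q_i))_{i\in N}$, because a trivial velocity has no strain. This proves (a).
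\end{proof}

Suppose that $v$ is a vertex of $G$ with neighbour set $N$ and degree $k$. If $k\leq d$, then every motion of $G-v$ extends to $G$ and $c_d(G)=c_d(G-v)+k$. If $k>d$, then Lemma \ref{lem:interp}(a) tells us that a motion $s$ of $G-v$ extends if and only if $\Lambda^N_g(s,\ell_v)=0$ for all $g$. In this case
\begin{equation}\label{eq:extend}
c_d(G)=c_d(G-v)+d+t,
\end{equation}
where $t\leq k-d$ is the codimension in $M(G-v)$ of the space of motions which extend.

Let $\KK_v$ be the field generated by the coefficients of the forms $\ell_w$ with $w\neq v$. The space $M(G-v)$ is defined over $\KK_v$, i.e.\ it has a basis with coordinates in this field. We will often use the fact that a rational identity over $\KK_v$ which holds at $\ell=\ell_v$ holds for all $\ell$.

\begin{lemma}\label{lem:poles}
If $\Lambda^N_g(s,\ell)=0$ for all $g$ and all $\ell$ in a non-empty Zariski open set, then $e^N(s)=0$. In particular, if $k>d$ and a motion $s$ of $G-v$ is defined over $\KK_v$ and extends to $G$, then $e^N(s)=0$.
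\end{lemma}

\begin{proof}
The functions $1/\ell(p_{ij})$ have distinct poles and so are linearly independent. We may take $g=z^{k-d-1}$, which is non-zero at every $p_{ij}$.
\end{proof}

\subsection{The GM-MDS theorem}

\begin{definition}
A family $\cX$ of subsets of $V$, each of size at least $d+1$, is \emph{admissible} if
\[
\sum_{X\in\cY}(|X|-d)\leq\Big|\bigcup_{X\in\cY}X\Big|-d
\]
for every non-empty $\cY\subseteq\cX$. We put $E(\cX)=\bigcup_{X\in\cX}K_X$ and $\nu(\cX)=\sum_{X\in\cX}\binom{|X|-d}{2}$.
\end{definition}

The next result is the polynomial form of the GM-MDS theorem, which was proved independently by Lovett and by Yildiz and Hassibi.

\begin{theorem}[\cite{Lov,YH}]\label{thm:gmmds}
Let $t_1,\dots,t_n$ be algebraically independent and let $T_1,\dots,T_m\subseteq\{1,\dots,n\}$ each have size less than $k$. Suppose that
\[
\sum_{i\in I}(k-|T_i|)+\Big|\bigcap_{i\in I}T_i\Big|\leq k
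\]
for every non-empty $I\subseteq\{1,\dots,m\}$. Then the polynomials $x^j\prod_{a\in T_i}(x-t_a)$, for $1\leq i\leq m$ and $0\leq j<k-|T_i|$, are linearly independent.
\end{theorem}

Restricting our forms to the line $z=0$, and applying this with $k=|V|-d$ to the sets $V\setminus X$, gives the following.

\begin{corollary}\label{cor:gmmds}
Let $\cX$ be admissible and let $h_X\in S_{|X|-d-1}$ for $X\in\cX$. If $z$ divides $\sum_{X\in\cX}\pi_{V\setminus X}h_X$, then $z$ divides every $h_X$.
\end{corollary}

\section{An upper bound on the rank}\label{sec:upper}

The results of this section hold for all graphs.

\begin{theorem}\label{thm:upper}
Let $\cX$ be an admissible family. Then the stress spaces of the graphs $K_X$, $X\in\cX$, are linearly independent. Hence every graph $G=(V,E)$ satisfies
\[
c_d(G)\leq|E\cup E(\cX)|-\nu(\cX).
\]
\end{theorem}

\begin{proof}
We may discard the sets of size $d+1$, since they carry no stress. By Lemma \ref{lem:interp}(b) with $N=V$, each $h\in S_{|V|-d-2}$ defines a stress of $K_V$ whose coefficient on $uv$ is a fixed non-zero multiple of $h(p_{uv})$. This map is injective. Indeed, if $h$ vanishes at every $p_{uv}$, then it vanishes on all $|V|$ lines $\ell_v=0$ and so is zero. The forms in $\pi_{V\setminus X}S_{|X|-d-2}$ give stresses supported on $K_X$, and by comparing dimensions we see that they give all such stresses.

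Suppose that $\sum_X\pi_{V\setminus X}h_X=0$, where the forms $h_X\in S_{|X|-d-2}$ are not all zero. Let $z^j$ be the largest power of $z$ which divides all of them. Then the forms $x^{j+1}h_X/z^j$ contradict Corollary \ref{cor:gmmds}. This proves the first statement. It follows that $E\cup E(\cX)$ has at least $\nu(\cX)$ independent stresses, which proves the second.
\end{proof}

Our next aim is to show that a closed graph comes with a canonical admissible family.

\begin{lemma}\label{lem:tight}
Let $F$ be a closed graph and let $\cY$ be an admissible family of cliques of $F$, all contained in a set $Q$ with $|Q|>d$. If $\sum_{Y\in\cY}(|Y|-d)\geq|Q|-d$, then $Q$ is a clique of $F$.
\end{lemma}

\begin{proof}
Corollary \ref{cor:gmmds}, with $Q$ in place of $V$, and a dimension count show that
\[
S_{|Q|-d-1}=\ell S_{|Q|-d-2}+\sum_{Y\in\cY}\pi_{Q\setminus Y}S_{|Y|-d-1}
\]
when $\ell=z$. Hence this holds for all $\ell$ in a non-empty Zariski open set.

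Let $s$ be a motion of $F$. If $g$ is divisible by $\ell$, then $\Lambda^Q_g(s,\ell)=0$ by Lemma \ref{lem:interp}(b). If $g$ is divisible by $\pi_{Q\setminus Y}$, then every term of $\Lambda^Q_g(s,\ell)$ is zero, since $\eps_{ij}(s)=0$ when $ij\in K_Y$ and $g(p_{ij})=0$ otherwise. Lemma \ref{lem:poles} now gives $e^Q(s)=0$. As $F$ is closed, $K_Q\subseteq F$.
\end{proof}

\begin{theorem}\label{thm:cliques}
Let $F$ be a closed graph and let $\cX$ be the family of its maximal cliques of size at least $d+2$. Then $\cX$ is admissible.
\end{theorem}

\begin{proof}
Suppose not. Choose a minimal inadmissible subfamily $\cX'$ and a set $X\in\cX'$. Delete vertices from $X$ one at a time, discarding the set if its size reaches $d$, until the family becomes admissible. Let $X^+$ and $X^-$ be the last two sets in this process. There is a non-empty $\cY\subseteq\cX'-X$ such that $\cY+X^+$ violates the count. Writing $Q$ for the union of $\cY+X^+$, we have
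\[
(|X^-|-d)+\sum_{Y\in\cY}(|Y|-d)\geq|Q|-d.
\]
By Lemma \ref{lem:tight}, $Q$ is a clique. Choose $Y\in\cY$. The maximality of $Y$ gives $Q=Y$, and hence $|X\cap Y|\geq d+1$. Any motion of $F$ is given by one form on $X$ and one form on $Y$. These forms agree on at least $d$ lines, so they are equal. Thus $X\cup Y$ is a clique, a contradiction.
\end{proof}

\section{Vertices of low degree}\label{sec:low}

\subsection{The local obstructions}

Let $|N|=d+2$. Then $e^N_{ij}$ does not depend on the order of $i$ and $j$, and Lemma \ref{lem:interp}(b) shows that $e^N(s)$ belongs to
\[
\mathcal E_N=\Big\{e\in\RR^{K_N}:\sum_{a\in K_N}e_a=0\Big\}.
\]
For $e\in\mathcal E_N$ put $\eta(e,\ell)=\sum_{a\in K_N}e_ap_a/\ell(p_a)\in\RR^3$. Then $\Lambda^N_g(s,\ell)=g(\eta(e^N(s),\ell))$ for $g\in S_1$. Hence $s$ extends to a vertex $v$ with neighbour set $N$ if and only if $\eta(e^N(s),\ell_v)=0$.

\begin{definition}
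Let $T=\{1,2,3,4\}\subseteq N$. The \emph{pencil} $P_T$ is the $2$-dimensional space of all $e\in\mathcal E_N$ which are supported on $K_T$ and satisfy
\[
e_{12}=e_{34},\qquad e_{13}=e_{24},\qquad e_{14}=e_{23}.
\]
An \emph{extended pencil} is a $3$-dimensional space obtained by omitting one of these three equations.
\end{definition}

The next lemma can be viewed as a computation of the resonance variety of a particular line arrangement, see \cite{LY}. We give a direct proof.

\begin{lemma}\label{lem:local}
Let $v\notin N$ and let $W\subseteq\mathcal E_N$ be a subspace of dimension at least two which is defined over $\KK_v$. Suppose that $\eta(\cdot,\ell_v)$ has rank at most one on $W$. Then either $W$ is supported on the pairs which contain some fixed vertex, or $W$ is a pencil.
\end{lemma}

\begin{proof}
For all $e,e'\in W$ we have $\eta(e,\ell)\times\eta(e',\ell)=0$ identically in $\ell$. Multiplying by $\ell(p_a)$ and restricting to the forms with $\ell(p_a)=0$ gives
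\[
\sum_{b\neq a}(e_ae'_b-e_be'_a)\frac{p_a\times p_b}{\ell(p_b)}=0.
\]
For these $\ell$, the function $(p_a\times p_b)/\ell(p_b)$ depends only on the line through $p_a$ and $p_b$, and different lines give different poles. So the coefficients belonging to each line sum to zero. Let $\phi_a$ be the functional $e\mapsto e_a$ on $W$ and put $\sigma_i=\sum_{j\in N-i}\phi_{ij}$. Using \eqref{eq:collinear} we obtain
\begin{enumerate}[label=(\roman*)]
\item $\phi_a\wedge\phi_b=0$ whenever $a$ and $b$ are disjoint, and
\item $\phi_{ij}\wedge\sigma_i=0$ for all $i\neq j$.
\end{enumerate}
By (ii), $\sigma_i=0$ whenever two of the functionals $\phi_{ij}$ are independent.

Since $\dim W\geq 2$, there are two independent functionals $\phi_a,\phi_b$. By (i), $a$ and $b$ have a common vertex, which we call $1$. Then $\sigma_1=0$. Let $R=\{j:\phi_{1j}\neq0\}$. The functionals $\phi_{1j}$ sum to zero, so they still span a space of dimension at least two after any one of them is removed.

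Let $\mathcal B$ be the set of pairs $b$ with $1\notin b$ and $\phi_b\neq0$. If $\mathcal B$ is empty, then the first alternative holds. Otherwise $|\mathcal B|\geq2$, because $\sum_{b\in\mathcal B}\phi_b=-\sigma_1=0$. Choose $b\in\mathcal B$. By (i), $\phi_{1j}$ is a multiple of $\phi_b$ for all $j\notin b$. The previous paragraph now implies that
\begin{equation}\label{eq:b}
b=\{j\in R:\phi_{1j}\mbox{ is not a multiple of }\phi_b\}.
\end{equation}
In particular $\sigma_j=0$ for both $j\in b$.

Let $b,b'\in\mathcal B$ be distinct. By \eqref{eq:b}, $\phi_b$ and $\phi_{b'}$ are independent. Hence $b$ meets $b'$ by (i), and $R=b\cup b'$ by \eqref{eq:b}. Thus $T=R+1$ has four elements, $W$ is supported on $K_T$, and $\sigma_j=0$ for all $j\in T$. These equations define $P_T$, so $W=P_T$.
\end{proof}

\subsection{Near-cones}

For $A\subseteq V$, let $\bar\imath_G(A)$ be the number of non-adjacent pairs of vertices in $A$, and put
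\[
m_G(A)=\sum_{v\in V\setminus A}\max\{0,\;d-3-|N_G(v)\cap A|\}.
\]

\begin{definition}\label{def:near}
A graph $G=(V,E)$ is a \emph{near-cone over $A$} if $|A|\leq d-1$ and
\[
2\,\bar\imath_G(A)+m_G(A)\leq(d+1-|A|)(d-|A|)-2.
\]
\end{definition}

\begin{example}\label{ex:near}
When $d=3$, every graph is a near-cone over the empty set. For any $d$, we obtain a near-cone by joining a clique on $d-1$ vertices to an arbitrary graph, with each vertex of that graph missing at most two vertices of the clique. When $d=4$, each of the following conditions implies that a graph on $n$ vertices is a near-cone:
\begin{enumerate}[label=(\alph*)]
\item $n\leq 18$;
\item some vertex has degree at least $n-11$;
\item some two vertices dominate all but at most two of the others;
\item some triangle dominates the graph.
\end{enumerate}
\end{example}

Adding edges, or deleting a vertex outside $A$, preserves the property of being a near-cone over $A$. A \emph{skeleton} of $G$ is a spanning subgraph $J$ which consists of all edges of $G$ inside $A$ and, for each $v\notin A$, exactly $\min\{d-3,|N_G(v)\cap A|\}$ edges of $G$ from $v$ to $A$. Every graph on $V$ which contains $J$ is a near-cone over $A$. Moreover $J$ is $\cC_d$-independent, since it can be built by adding vertices of degree at most $d$.

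\begin{lemma}\label{lem:count}
Let $G=(V,E)$ be a near-cone over $A$ with $|E|\leq d|V|-\binom{d+1}{2}$. Then
\[
\sum_{v\in V\setminus A}(d+3-d_G(v))\geq2.
\]
\end{lemma}

\begin{proof}
Put $a=|A|$ and $b=|V\setminus A|$. There are $\binom a2-\bar\imath_G(A)$ edges inside $A$, and at least $(d-3)b-m_G(A)$ edges leave $A$. Hence
\begin{align*}
\sum_{v\in V\setminus A}d_G(v)&\leq 2d(a+b)-d(d+1)-a(a-1)+2\,\bar\imath_G(A)-(d-3)b+m_G(A)\\
&=(d+3)b-(d+1-a)(d-a)+2\,\bar\imath_G(A)+m_G(A)\;\leq\;(d+3)b-2.\qedhere
\end{align*}
\end{proof}

\subsection{Excluding pencils}

The next result is the key step. We are only interested in pencils, but the induction requires us to exclude extended pencils at the same time.

\begin{proposition}\label{prop:nopencil}
Let $G=(V,E)$ be a near-cone over $A$ and let $v\in V\setminus A$ be a vertex of degree $d+2$ with neighbour set $N$. Then $W(G-v,N)$ is neither a pencil nor an extended pencil.
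\end{proposition}

\begin{proof}
Choose a counterexample with as few vertices as possible. Put $H=G-v$, $W=W(H,N)$ and $m=\dim W\in\{2,3\}$. Label the relevant four vertices $T=\{1,2,3,4\}$ so that $e_{12}=e_{34}$ and $e_{13}=e_{24}$ on $W$. Note that $P_T\subseteq W$.

We first normalise $H$. Replacing $H$ by a base which contains its part of a skeleton of $G$ does not change $M(H)$, so we may assume that $H$ is independent. Adding to $H$ an edge which lies outside the closure of $H\cup K_N$ preserves independence. It also preserves $c_d(H\cup K_N)-c_d(H)$, and hence preserves $W$. We may therefore assume that every motion of $H\cup K_N$ is trivial. Then
\[
|E(H)|=d(|V|-1)-\binom{d+1}{2}-m,
\]
and so $|E|\leq d|V|-\binom{d+1}{2}$. Since $d_G(v)=d+2$, Lemma \ref{lem:count} gives a second vertex $u\notin A$ with $d_G(u)\leq d+2$.

Let $N_u=N_H(u)$ and let $Z$ be the quotient of $M(H-u)$ by the trivial motions. The strains of pairs which avoid $u$ are well defined on $Z$, and
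\begin{equation}\label{eq:dimZ}
\dim Z=m+|N_u|-d.
\end{equation}
Let $Z_u\subseteq Z$ be the subspace of motions which extend to $H$. We consider three cases.

\medskip\noindent
Case 1: $u\notin N$. By our normalisation, $e^N$ maps $Z_u$ isomorphically onto $W$. Put
\[
\hat Z=\{s\in Z:e^N(s)\in W\}.
\]
Then $Z_u\subseteq\hat Z$. Since $W$ is defined over $\QQ$ and $u\notin N$, the space $\hat Z$ is defined over $\KK_u$. For $F\subseteq K_{N_u}$, let $Z_F$ be the subspace of $Z$ on which the strains of all pairs in $F$ vanish. As $(G-u)\cup F$ is a smaller near-cone over $A$, minimality gives
\begin{equation}\label{eq:noF}
e^N(Z_F)\neq W\quad\mbox{for all }F\subseteq K_{N_u}.
\end{equation}

Taking $F=\emptyset$ shows that $\hat Z\neq Z$, and hence $|N_u|\geq d+1$. By Lemma \ref{lem:interp}(a), $Z_{K_{N_u}}\subseteq Z_u$, and \eqref{eq:noF} shows that this inclusion is strict. Thus $e^{N_u}$ does not vanish on $Z_u$. By Lemma \ref{lem:poles}, $Z_u$ cannot be defined over $\KK_u$, and so $Z_u\neq\hat Z$. The codimension of $Z_u$ in $Z$ is at most $|N_u|-d\leq2$. It follows that $|N_u|=d+2$ and that each inclusion in $Z_u\subset\hat Z\subset Z$ has codimension one.

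Put $W'=e^{N_u}(\hat Z)$. The map $\eta(\cdot,\ell_u)$ has rank one on $W'$ and has a non-zero kernel there. So $\dim W'\geq2$ and Lemma \ref{lem:local} applies. If the strain of a pair $f\in K_{N_u}$ vanished on $\hat Z$ but not on $Z$, then we would have $Z_{\{f\}}=\hat Z$, contrary to \eqref{eq:noF}. Hence $W'$ and $e^{N_u}(Z)=W(H-u,N_u)$ have the same support. If every pair in this support contained a fixed vertex $j$, then every element of $Z$ would extend to $H-uj$, and $Z_u$ would have codimension at most one in $Z$. Therefore $W'$ is a pencil $P_{T'}$, and $W(H-u,N_u)$ is supported on $K_{T'}$.

Let $\{a_i,b_i\}$, $i=1,2,3$, be the three perfect matchings of $K_{T'}$, and put $\delta_i=e^{N_u}_{a_i}-e^{N_u}_{b_i}$. Each $\delta_i$ vanishes on $\hat Z$. If two of them vanish on $Z$, then $W(H-u,N_u)$ is a pencil or an extended pencil. In that case the near-cone $H$ and its vertex $u$ form a smaller counterexample. So we may assume that $\delta_1$ and $\delta_2$ are non-zero on $Z$. Then both have kernel $\hat Z$.

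Let $s_0$ span the kernel of $e^N:\hat Z\to W$. Since $s_0\notin Z_u$, the vector $e^{N_u}(s_0)\in P_{T'}$ is non-zero. Its coordinates on $a_1,a_2,a_3$ sum to zero, so we may assume that $\eps_{a_1}(s_0)\neq0$. Take $F=\{a_1,b_1\}$. Then $Z_F\subseteq\ker\delta_1=\hat Z$, and hence $Z_F=\hat Z\cap\ker\eps_{a_1}$. This is a complement of $s_0$ in $\hat Z$. Thus $e^N(Z_F)=W$, which contradicts \eqref{eq:noF}.

\medskip\noindent
Case 2: $u\in N\setminus T$. Now $|N_u|\leq d+1$, so \eqref{eq:dimZ} shows that $W''=W(H-u,N-u)$ has dimension at most four. We have $e^{N-u}_{ij}=\ell_u(p_{ij})e^N_{ij}$ for all $ij\in K_{N-u}$. Hence $W''$ contains the vector $(\ell_u(p_{ij})c_{ij})_{ij}$ for each rational $c\in P_T$. Since $W''$ is defined over $\KK_u$, it contains $(\ell(p_{ij})c_{ij})_{ij}$ for every $\ell\in S_1$.

First choose $c\neq0$ with $c_{12}=c_{34}=0$. The points $p_{13},p_{24},p_{14},p_{23}$ span $\RR^3$, so we obtain a $3$-dimensional subspace of $W''$ which vanishes in the coordinates $12$ and $34$. Next choose $c$ with $c_{12}=c_{34}=1$. This shows that $W''$ projects onto these two coordinates. Hence $\dim W''\geq5$, a contradiction.

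\medskip\noindent
Case 3: $u\in T$. By symmetry we may assume that $u=1$. Again $|N_u|\leq d+1$. Since $P_T\subseteq W$, no pair in $K_T$ has zero strain on $M(H)$. In particular $2,3,4\notin N_u$. If $|N_u|<d$, then $H$ has a motion which is zero away from $u$ and has $\eps_{12}\neq0$. This contradicts the equation $e_{12}=e_{34}$. So we may choose $N'\subseteq N_u$ with $|N'|=d$.

Let $s\in M(H)$. Applying Lemma \ref{lem:interp}(b) to the set $N'+1+2$ gives
\[
\frac{\eps_{12}(s)}{\pi_{N'}(p_{12})}=\pm\Lambda^{N'+2}_1(s,\ell_u).
\]
We substitute this into $e^N_{12}(s)=e^N_{34}(s)$, noting that $\ell_u(p_{34})$ is a factor of the denominator of $e^N_{34}$. It follows that the functional
\[
\alpha_\ell=\ell(p_{34})\,\Lambda^{N'+2}_1(\cdot,\ell)-\theta(\ell)\,\eps_{34},
\qquad\mbox{where}\quad
\theta(\ell)=\pm\frac{\pi_{N-1-2}(\ell\times\ell_2)}{\pi_{N'}(\ell\times\ell_2)\,\pi_{N-1-3-4}(p_{34})},
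\]
vanishes on $Z_u$ when $\ell=\ell_u$. Let $D=\{\ell:\ell(p_{34})=0\}$. The non-constant factors of $\theta$ have the form $\ell(p_{2j})$, so $\theta$ has neither a zero nor a pole along $D$. The function $\Lambda^{N'+2}_1$ has no pole along $D$ since $3\notin N'+2$. Thus $\alpha_\ell$ is a non-zero multiple of $\eps_{34}$ for general $\ell\in D$.

If $|N_u|=d$, then $Z_u=Z$, and so $\alpha_\ell$ vanishes on $Z$ for all $\ell$. This gives $\eps_{34}=0$ on $Z$, a contradiction.

Hence $|N_u|=d+1$. Then $Z_u$ is the kernel of $\beta_{\ell_u}$, where $\beta_\ell=\Lambda^{N_u}_1(\cdot,\ell)$, and $\beta_{\ell_u}\neq0$ on $Z$ because $H$ is independent. So $\alpha_\ell\wedge\beta_\ell=0$ identically in $\ell$, and restricting to $D$ gives $\eps_{34}\wedge\beta_\ell=0$ for general $\ell\in D$. By \eqref{eq:collinear} and the fact that $3,4\notin N_u$, the functions $1/\ell(p_{ij})$ with $ij\in K_{N_u}$ have distinct poles on $D$. Therefore $\eps_{ij}$ is a multiple of $\eps_{34}$ on $Z$ for every $ij\in K_{N_u}$. It follows that $\beta_{\ell_u}$ is a non-zero multiple of $\eps_{34}$. But then $\eps_{34}$ vanishes on $M(H)$, and this final contradiction completes the proof.
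\end{proof}

We can now describe every dependency at a vertex of low degree.

\begin{lemma}\label{lem:low}
Let $G$ be a near-cone over $A$, let $v\notin A$ be a vertex of degree $k\leq d+2$, and put $H=G-v$. Suppose that $c_d(G)<c_d(H)+k$. Then there is a set $N'\subseteq N_G(v)$ with $|N'|\geq d+1$ such that
\[
c_d(H\cup K_{N'})\leq c_d(H)+|N'|-d-1,
\]
and $N'+v$ is a clique in the closure of $G$.
\end{lemma}

\begin{proof}
Put $N=N_G(v)$ and $W=W(H,N)$. The hypothesis implies that $k\geq d+1$, and that $t<k-d$ in \eqref{eq:extend}.

If $k=d+1$, then every motion of $H$ extends. So $W=0$ by Lemma \ref{lem:poles}, and we take $N'=N$.

Suppose that $k=d+2$. If $\dim W\leq1$, then Lemma \ref{lem:poles} shows that $e^N$ vanishes on $M(G)$, and we again take $N'=N$. If $\dim W\geq2$, then Lemma \ref{lem:local} and Proposition \ref{prop:nopencil} show that $W$ is supported on the pairs which contain some vertex $j$. Then $W(H,N-j)=0$ and we take $N'=N-j$.

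In every case $K_{N'}$ lies in the closure of $G$ and $v$ is adjacent to all of $N'$.
\end{proof}

\section{Maximality and the rank formula}\label{sec:main}

Our first main result verifies Conjecture \ref{con:whiteley} for near-cones. It applies to all $K_{d+2}$-matroids, whatever their rank.

\begin{theorem}\label{thm:max}
Let $d\geq3$ and let $G=(V,E)$ be a near-cone. If $G$ is independent in some $K_{d+2}$-matroid $\cM$, then $G$ is independent in $\cC_d$.
\end{theorem}

\begin{proof}
We use induction on $|V|$. The result is clear when $|V|\leq d+2$. Let $G$ be a near-cone over $A$ with more vertices, and let $r$ be the rank function of $\cM$. By Lemmas \ref{lem:basic} and \ref{lem:count}, some vertex $v\notin A$ has degree $k\leq d+2$. The graph $H=G-v$ is $\cC_d$-independent by induction.

Suppose that $G$ is $\cC_d$-dependent, and let $N'$ be given by Lemma \ref{lem:low}. Extend $H$ to an $\cM$-base of $H\cup K_{N'}$. This base is a near-cone on $V-v$, so it is $\cC_d$-independent by induction. Hence
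\[
r(H\cup K_{N'})\leq c_d(H\cup K_{N'})\leq|E(H)|+|N'|-d-1.
\]
By Lemma \ref{lem:basic}, adding the edges from $v$ to $N'$ increases the rank in $\cM$ by at most $d$. Thus
\[
r(G)\leq|E(H)|+(|N'|-d-1)+d+(k-|N'|)=|E|-1,
\]
which contradicts the independence of $G$ in $\cM$.
\end{proof}

We next show that the cliques of a closed near-cone account for all of its stresses.

\begin{lemma}\label{lem:generate}
Let $F$ be a closed near-cone. Then every stress of $F$ is a sum of stresses which are supported on cliques of $F$.
\end{lemma}

\begin{proof}
Let $F$ be a near-cone over $A$ with vertex set $V$. We use induction on $|V|$, and may assume that $|V|\geq d+2$ and that $F$ is not complete. Choose a base $I$ of $F$ which contains a skeleton. Since $F$ is closed and not complete, $|I|<d|V|-\binom{d+1}{2}$. The stresses of $F$ are spanned by those of the graphs $G=I+e$ with $e\in F\setminus I$. It therefore suffices to consider the stress $\omega$ of one such graph, which is unique up to scaling.

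By Lemma \ref{lem:count}, $G$ has a vertex $v\notin A$ of degree at most $d+2$. The graph $F-v$ is a closed near-cone, so we are done by induction if $\omega$ is zero on the edges at $v$. Otherwise $H=G-v$ is independent and Lemma \ref{lem:low} applies. It gives a set $N'$ for which $N'+v$ is a clique of $F$. Let $G'$ be obtained from $H$ by joining $v$ to $N'$ only. By Lemma \ref{lem:basic},
\[
c_d(G')\leq c_d(H\cup K_{N'})+d<|E(G')|.
\]
So $G'$ is dependent, and $\omega$ is supported on $G'$.

Using Lemma \ref{lem:basic} again, we can subtract a stress of $K_{N'+v}$ from $\omega$ to obtain a stress which is non-zero on at most $d$ edges at $v$. Such a stress is zero on all edges at $v$. It is therefore a stress of $F-v$, and the result follows by induction.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $d\geq3$ and let $G=(V,E)$ be a near-cone. Then
\[
c_d(G)=\min\big\{|E\cup E(\cX)|-\nu(\cX):\cX\mbox{ is an admissible family of subsets of }V\big\}.
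\]
The minimum is attained by the maximal cliques of size at least $d+2$ in the closure of $G$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:upper} shows that $c_d(G)$ is at most the minimum. Let $F$ be the closure of $G$ and let $\cX$ be its family of maximal cliques of size at least $d+2$. Then $F$ is a near-cone, and $\cX$ is admissible by Theorem \ref{thm:cliques}. By Lemma \ref{lem:generate} and Theorem \ref{thm:upper}, the stress space of $F$ is the direct sum of the stress spaces of the graphs $K_X$, $X\in\cX$. Hence
\[
c_d(G)=c_d(F)=|F|-\nu(\cX)\geq|E\cup E(\cX)|-\nu(\cX).\qedhere
\]
\end{proof}

When $d=3$, Theorems \ref{thm:max} and \ref{thm:rank} apply to all graphs. In that case they recover the maximality theorem of \cite{CJT1} and a form of the rank formula of \cite{CJT2}.

\section{Applications to rigidity}\label{sec:apps}

\subsection{Comparing rigidity matroids}

Combining our two main theorems gives a combinatorial description of the near-cones which can be independent in an abstract rigidity matroid.

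\begin{corollary}\label{cor:equiv}
The following are equivalent for a near-cone $G=(V,E)$.
\begin{enumerate}[label=(\alph*)]
\item $G$ is independent in some abstract $d$-rigidity matroid.
\item $G$ is independent in $\cC_d$.
\item $|E(\cX)\setminus E|\geq\nu(\cX)$ for every admissible family $\cX$.
\end{enumerate}
In particular, every near-cone which is independent in $\cR_d$ or in $\cH_d$ is independent in $\cC_d$.
\end{corollary}

\begin{example}
The converse of the last statement is false for every $d\geq4$. The graph $K_{6,7}$ is independent in $\cC_4$ \cite{Wlong} and is a double circuit in $\cR_4$ \cite{HJNS}. Coning it $d-4$ times preserves independence in the cofactor matroid and dependence in the rigidity matroid \cite{Wlong}. The resulting graph is a near-cone over the set consisting of the cone vertices and the two ends of one edge of $K_{6,7}$.
\end{example}

Taking $A=\emptyset$ in Definition \ref{def:near} settles the conjecture for small complete graphs.

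\begin{corollary}
If $(d-3)n\leq d^2+d-2$, then $\cC_d$ is the unique maximal $K_{d+2}$-matroid on $K_n$ and its rank function is given by \eqref{eq:formula}. In particular this holds when $d=4$ and $n\leq18$.
\end{corollary}

\subsection{Double $V$-replacement}

Double $V$-replacement was the operation at the heart of \cite{CJT1}. It is valid for near-cones in every dimension.

\begin{corollary}
Let $G$ be a near-cone over $A$, let $v\notin A$ have degree $d+2$, and put $H=G-v$. Suppose that $H+e+f$ and $H+e'+f'$ are $\cC_d$-independent, where $e,f$ and $e',f'$ are two pairs of new edges between neighbours of $v$, and no vertex lies on all four edges. Then $G$ is $\cC_d$-independent.
\end{corollary}

\begin{proof}
Suppose not, and let $N'$ be given by Lemma \ref{lem:low}. Since $H+e+f$ is independent, we cannot have $N'=N_G(v)$. Hence $N'=N_G(v)-j$ for some $j$, and $K_{N'}$ lies in the closure of $H$. But then all four edges contain $j$.
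\end{proof}

\subsection{Graphs of bounded treewidth}

The circuit $K_{d+2,d+2}$ of $\cR_d$ has treewidth $d+2$. Our method shows that Conjecture \ref{con:whiteley} holds for all graphs up to this width.

\begin{theorem}
Let $G$ be a graph of treewidth at most $d+2$. If $G$ is independent in some $K_{d+2}$-matroid, then $G$ is independent in $\cC_d$.
\end{theorem}

\begin{proof}
We may assume that $G$ has at least $d+3$ vertices, and hence is a spanning subgraph of a $(d+2)$-tree $\Gamma$. Call a vertex a \emph{leaf} if it has degree $d+2$ in $\Gamma$. There are at least two leaves, and the neighbours of a leaf form a clique of $\Gamma$. Deleting a leaf gives either a $(d+2)$-tree or $K_{d+2}$, and in both cases a graph with only trivial motions.

We claim that the conclusion of Proposition \ref{prop:nopencil} holds when $G\subseteq\Gamma$ and $v$ is a leaf with $d_G(v)=d+2$. The near-cone hypothesis was used in three places in its proof, and we modify these as follows. In the normalisation we take any base of $H$, and add only edges of $\Gamma-v$. We choose $u$ to be a second leaf. In Case 1, $u$ and $v$ are non-adjacent in $\Gamma$. So the two smaller graphs $(G-u)\cup F$ and $H$ lie in the $(d+2)$-trees $\Gamma-u$ and $\Gamma-v$, and these have $v$ and $u$, respectively, as leaves. This proves the claim.

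It follows that Lemma \ref{lem:low} holds at every leaf $v$. The proof of Theorem \ref{thm:max} now applies with $v$ chosen to be a leaf, since $H\cup K_{N'}\subseteq\Gamma-v$ has treewidth at most $d+2$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{The rank of an arbitrary graph}
Theorems \ref{thm:upper} and \ref{thm:cliques} hold without any hypothesis on the graph. They show that \eqref{eq:formula} would give the rank of every graph if Lemma \ref{lem:generate} held for all closed graphs. This suggests the following.

\begin{conjecture}
For every $d\geq3$, the rank function of $\cC_d$ is given by \eqref{eq:formula}.
\end{conjecture}

\paragraph{Vertices of degree $d+3$}
Every $4$-dimensional base has a vertex of degree at most seven. A proof of Conjecture \ref{con:whiteley} for $d=4$ along these lines would therefore need analogues of Lemma \ref{lem:local} and Proposition \ref{prop:nopencil} for vertices of degree $d+3$. A new difficulty appears there. If $t$ is a motion of $G-v$ in dimension $d-1$, then the products $gt$ with $g\in S_1$ are motions in dimension $d$, and $\ell_vt$ always extends to $v$. The resulting obstructions vary continuously with $t$. Unlike pencils, they need not be determined by the positions of the neighbours of $v$, so the space $\hat Z$ in Case 1 may depend on $\ell_u$.

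\paragraph{The double circuit property}
The unbalanced double circuits of $\cR_d$ found in \cite{HJNS} are built from circuits whose closures contain no large cliques. Lemma \ref{lem:generate} shows that no near-cone is a circuit of this kind in $\cC_d$. We do not know whether $\cC_d$ has the double circuit property when $d\geq4$.

\end{document}
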